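\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand\cO{{\mathcal O}}
\newcommand\fg{{\mathfrak g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}

\title{Automorphisms of torsors and their graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Brion's theorem that the equivariant
automorphisms of a torsor over a proper scheme form a group scheme,
locally of finite type. The proof uses no structure theory of
algebraic groups. We also simplify the proof of his lifting theorem
for torsors under abelian varieties.
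\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G$ be a group scheme of finite type over an algebraically closed
field, and let $\pi : X \to Y$ be a $G$-torsor with proper base.
Although $X$ need not be proper, Brion showed that its equivariant
automorphisms are parametrized by a group scheme, locally of finite
type (see \cite[Theorem 4.2]{Br}). This is the algebraic form of a
theorem of Morimoto \cite{Mo}. For the trivial group, it is a theorem
of Matsumura and Oort \cite{MO}.

The proof in \cite{Br} has two stages. The first one replaces $G$ with
the affine subgroup given by Chevalley's theorem. It requires the
quotient of $X$ by that subgroup to be a scheme, which is deduced from
quasi-projectivity results of Raynaud, linearization of line bundles
and a reduction of structure group (see \cite[Theorem 3.3]{Br}). The
second stage compactifies the fibers equivariantly, and locates the
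desired group inside the automorphism group scheme of the resulting
proper scheme. For affine $G$, one may also work with schemes of
sections of affine morphisms (see \cite[Section 3]{Wa} for a projective
base), but this leaves the first stage to be done.

Both stages can be omitted. The graph of an equivariant automorphism
is stable under the diagonal action of $G$, and its quotient by $G$ is
a copy of $Y$. This quotient is proper, so it is a point of the
Hilbert space of $(X \times X)/G$. In Section \ref{sec:graphs}, we check
that the points so obtained form an open subspace. This proves Brion's
theorem for all $G$ at once, whether or not $G$ is affine, connected
or smooth (Theorem \ref{thm:rep}).

The argument combines two known ideas. For the trivial group, it is
the usual derivation of the Matsumura--Oort theorem from Artin's theorem
on Hilbert functors, modelled on Grothendieck's treatment of projective
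schemes (see \cite{Gr} and \cite[Section 3]{ST}). The quotient
$(X \times X)/G$ is Ehresmann's gauge groupoid, whose bisections are
known in differential geometry to be the bundle automorphisms (see
\cite{Ma,SW}). We use Artin's theorem where \cite{Br} uses its
consequence \cite{MO}. The gain is that a structure group then costs
only one lemma of descent, since we never need to know whether a
quotient is a scheme.

Section \ref{sec:lift} treats the other theorem of \cite{Br} on
automorphism groups, which lifts the connected automorphism group of
the base to a torsor under an abelian variety
(Theorem \ref{thm:lift}). The original proof reduces the structure
group to a finite group, and lifts automorphisms to an \'etale cover
by the deformation invariance of such covers. We lift vector fields
instead, by differentiating an averaging map due to Rosenlicht
\cite{Ro}, whose short construction is included. No result of
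\cite{Br} is used in our proofs. Its version of Blanchard's lemma and
its existence results for associated bundles are neither needed nor
reproved.

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field $k$ is algebraically closed, of any characteristic.
Schemes and group schemes are of finite type over $k$ unless otherwise
stated, except that $S$ denotes an arbitrary $k$-scheme. We put
$X_S := X \times S$. Varieties are integral and separated. The sheaf of
$k$-derivations of $\cO_X$ is denoted by $T_X$, and the neutral component
of a group scheme $A$, locally of finite type, by $A^o$.

A \emph{$G$-torsor} is a $G$-invariant, faithfully flat, finitely
presented morphism of algebraic spaces $P \to B$ for which the natural
map $G \times P \to P \times_B P$ is an isomorphism. We use faithfully
flat descent freely, notably in the following two forms.

\begin{itemize}
\item[(D1)] Given $G$-torsors $P' \to B'$ and $P \to B$, an equivariant
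morphism $P' \to P$ induces a unique morphism $B' \to B$, and the
resulting square is cartesian. Thus $P' \to P$ is an isomorphism if and
only if $B' \to B$ is one.

\item[(D2)] Pull-back under a $G$-torsor $P \to B$ is a bijection from
the closed subspaces of $B$ to the $G$-stable closed subspaces of $P$.
\end{itemize}

\section{Graphs of equivariant automorphisms}
\label{sec:graphs}

We rely on two foundational theorems of Artin.

\begin{itemize}
\item[(A1)] If a group scheme $G$ acts freely on a scheme $P$, then the
fppf quotient $P/G$ is an algebraic space, and $P \to P/G$ is a
$G$-torsor (see \cite[Corollary 6.3]{Ar2} or \cite[Tag 06PH]{SP}).

\item[(A2)] Let $W$ be a separated algebraic space of finite type over
$k$. The functor sending $S$ to the set of closed subspaces of $W_S$
that are proper, flat and finitely presented over $S$ is a separated
algebraic space $\Hilb(W)$, locally of finite type over $k$
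(see \cite[Section 6]{Ar1}).
\end{itemize}

In this section, $G$ is a group scheme and $\pi : X \to Y$ is a
$G$-torsor, where $X$ is a scheme and $Y$ is a proper scheme. Let
$\Aut^G(X)$ be the functor that sends $S$ to the group of equivariant
$S$-automorphisms of $X_S$.

The diagonal action of $G$ on $X \times X$ is free. By (A1) and (D1),
we obtain an algebraic space $W := (X \times X)/G$ and cartesian squares
$$
\begin{CD}
X \times X @>{\pr_i}>> X \\
@V{q}VV @VV{\pi}V \\
W @>{p_i}>> Y
\end{CD}
\qquad\qquad (i = 1,2).
$$
Since $G$ is separated, so is $\pi$, and hence so is $X$. Thus $\pr_1$
is separated and of finite type. These properties descend to $p_1$.
Therefore $W$ is separated and of finite type over $k$, and (A2)
applies to it.

\begin{lemma}\label{lem:graph}
There is a bijection, functorial in $S$, between $\Aut^G(X)(S)$ and the
set of closed subspaces $Z \subset W_S$ such that both
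$p_1, p_2 : Z \to Y_S$ are isomorphisms.
\end{lemma}

\begin{proof}
As $X$ is separated, taking graphs identifies the $S$-automorphisms of
$X_S$ with the closed subschemes $\Gamma \subset (X \times X)_S$ such
that both $\pr_1, \pr_2 : \Gamma \to X_S$ are isomorphisms. An
automorphism is equivariant exactly when its graph is $G$-stable.

By (D2), the $G$-stable closed subschemes of $(X \times X)_S$ are those
of the form $\Gamma = q^{-1}(Z)$, for a unique closed subspace
$Z \subset W_S$. Then $\Gamma \to Z$ is a $G$-torsor. By (D1),
$\pr_i : \Gamma \to X_S$ is an isomorphism if and only if
$p_i : Z \to Y_S$ is one. Finally, graphs and inverse images commute
with base change.
\end{proof}

We can now prove \cite[Theorem 4.2]{Br}.

\begin{theorem}\label{thm:rep}
For any group scheme $G$ and any $G$-torsor $\pi : X \to Y$ of schemes
with $Y$ proper, the functor $\Aut^G(X)$ is a group scheme, locally of
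finite type. Its Lie algebra is $H^0(X,T_X)^G$.
\end{theorem}

\begin{proof}
A subspace $Z$ as in Lemma \ref{lem:graph} is isomorphic to $Y_S$, and
hence is proper, flat and finitely presented over $S$. So
$A := \Aut^G(X)$ is the subfunctor of $\Hilb(W)$ on which $p_1$ and $p_2$
restrict to isomorphisms.

Each of these two conditions is open (see \cite[Tag 05XD]{SP}). Indeed,
let $Z \in \Hilb(W)(S)$, and let $u : Z \to Y_S$ be an $S$-morphism that
is an isomorphism over a point $s \in S$. Properness allows us to shrink
$S$ around $s$ so that $u$ is quasi-finite, and hence finite. After
shrinking again, $\cO_{Y_S} \to u_*(\cO_Z)$ is surjective, by Nakayama's
lemma. Its kernel is of finite type, and restricts to zero over $s$
because $Z$ is flat over $S$. So the kernel vanishes over a neighborhood
of $s$ as well.

Thus $A$ is an open subspace of $\Hilb(W)$; in particular, it is a
separated algebraic space, locally of finite type. Such a space has
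a dense open subspace $U$ that is a scheme (see \cite[Tag 06NH]{SP}).
Since $A$ is a group and $U(k) \neq \emptyset$, the translates $aU$,
where $a \in A(k)$, contain all the $k$-points of $A$. Hence they cover
$A$, and $A$ is a scheme.

The Lie algebra of $A$ is the kernel of $A(k[\varepsilon]) \to A(k)$,
where $\varepsilon^2 = 0$. The $k[\varepsilon]$-automorphisms of
$X_{k[\varepsilon]}$ that reduce to the identity act on functions by
$1 + \varepsilon D$, with $D \in H^0(X,T_X)$. Such an automorphism
commutes with $G$ if and only if $D$ is $G$-invariant.
\end{proof}

\begin{remark}
If $G$ is affine and $Y$ is projective, the proof takes place entirely
among schemes. For $(p_1,p_2) : W \to Y \times Y$ pulls back under
$\pi \times \pi$ to the projection $G \times X \times X \to X \times X$.
By descent of affine morphisms, $W$ is then a quasi-projective scheme,
and Grothendieck's Hilbert scheme \cite{Gr} suffices.
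\end{remark}

\section{Lifting along torsors under abelian varieties}
\label{sec:lift}

From now on, $G$ is an abelian variety, written additively. We use three
classical facts.

\begin{itemize}
\item[(B1)] A rational map from a smooth variety to an abelian variety
is a morphism (see \cite[Theorem 3.1]{Mi1}).

\item[(B2)] A morphism from a smooth connected group scheme to an abelian
variety is a homomorphism if it preserves the neutral elements
(see \cite[Corollary 3.6]{Mi1}).

\item[(B3)] Let $T$ be a connected scheme and $V$ a complete variety.
If a morphism from $T \times V$ to a separated scheme contracts
$\{t\} \times V$ for some $t \in T(k)$, then it factors through $T$
(see \cite[Proposition 6.1]{MFK}).
\end{itemize}

The next lemma and its proof are due to Rosenlicht, as is its use to
construct quasi-complements (see \cite[Theorem 14 and p.~434]{Ro}, and
also \cite[Section 2]{Mi2}).

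\begin{lemma}\label{lem:sum}
Let $X \to Y$ be a $G$-torsor, where $X$ and $Y$ are smooth varieties.
Then there are an integer $n \geq 1$ and a morphism $f : X \to G$ such
that
\begin{equation}\label{eqn:sum}
f(g \cdot x) = ng + f(x)
\end{equation}
identically on $G \times X$.
\end{lemma}

\begin{proof}
Let $K := k(Y)$. The generic fiber $F$ is smooth over $K$, and so has a
point over a finite Galois extension $L/K$. Let $x_1, \ldots, x_n$ be
the conjugates of that point, and let $f_i : F_L \to G_L$ be the inverse
of the isomorphism $g \mapsto g \cdot x_i$. The sum $f_1 + \cdots + f_n$
satisfies (\ref{eqn:sum}) and is Galois invariant. It therefore descends
to a morphism $F \to G_K$, which gives a rational map $f$ from $X$ to
$G$. By (B1), $f$ is a morphism, and (\ref{eqn:sum}) holds everywhere
by density.
\end{proof}

Now let $\pi : X \to Y$ be a $G$-torsor of complete varieties.
Theorem \ref{thm:rep}, applied to the trivial group, provides the group
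schemes $\Aut(X)$ and $\Aut(Y)$. The action embeds $G$ in $\Aut^o(X)$,
and (D1) gives a homomorphism $\pi_* : \Aut^G(X) \to \Aut(Y)$ whose
kernel contains $G$. The following is \cite[Theorem 5.4]{Br}.

\begin{theorem}\label{thm:lift}
Let $\pi : X \to Y$ be a torsor under an abelian variety $G$, with $X$
and $Y$ complete varieties.

\smallskip

\noindent
{\rm (i)} $G$ is central in $\Aut^o(X)$; that is,
$\Aut^o(X) = \Aut^G(X)^o$.

\smallskip

\noindent
{\rm (ii)} $\Aut^o(X) = GH$ for some closed subgroup scheme $H$ with
$G \cap H$ finite.

\smallskip

\noindent
{\rm (iii)} Suppose that $k$ has characteristic $0$ and that $X$
(equivalently, $Y$) is smooth. For every $H$ as in {\rm (ii)}, the
homomorphism $\pi_* : H \to \Aut^o(Y)$ is an isogeny, i.e., it is
surjective with finite kernel.
\end{theorem}

\begin{proof}
Put $A := \Aut^o(X)$, with neutral element $e$.

(i) The commutator map $A \times G \to A$ contracts $\{e\} \times G$,
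and so factors through the projection to $A$ by (B3). It is constant
with value $e$ on $A \times \{0\}$, and hence everywhere.

(ii) Choose a finite normal subgroup scheme $N \subset A$ such that
$\bar{A} := A/N$ is smooth. One may take $N$ trivial in characteristic
$0$, and the kernel of a high iterate of Frobenius otherwise (see
\cite[Expos\'e VII$_{\rm A}$, 8.3]{SGA3}). Let $\bar{G}$ be the image of
$G$ in $\bar{A}$. Lemma \ref{lem:sum}, applied to the torsor
$\bar{A} \to \bar{A}/\bar{G}$, gives a morphism $\bar{A} \to \bar{G}$.
After subtracting a constant, it is a homomorphism by (B2), and it
restricts on $\bar{G}$ to multiplication by some $n \geq 1$.

We thus obtain a homomorphism $\chi : A \to \bar{G}$ whose restriction
to $G$ is an isogeny. Let $H := \Ker(\chi)$. Then $G \cap H$ is finite.
The product map $G \times H \to A$ is the base change of that isogeny
by $\chi$, so it is faithfully flat, and $A = GH$.

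(iii) Let $\fg := \Lie(G)$. The action trivializes the relative tangent
bundle of $\pi$, which gives an exact sequence
\begin{equation}\label{eqn:tan}
0 \longrightarrow \fg \otimes \cO_X \longrightarrow T_X
\longrightarrow \pi^*(T_Y) \longrightarrow 0.
\end{equation}
Take $f : X \to G$ and $n$ as in Lemma \ref{lem:sum}. By
(\ref{eqn:sum}), the differential
$$
df : T_X \longrightarrow f^*(T_G) = \fg \otimes \cO_X
$$
is multiplication by $n$ on the subsheaf $\fg \otimes \cO_X$. Hence
$\frac{1}{n}\, df$ splits (\ref{eqn:tan}). We have $\cO(X) = k$, and the
direct image of $\cO_X$ is $\cO_Y$, as one sees after a faithfully flat
base change that trivializes $\pi$. So taking global sections yields an
exact sequence
$$
0 \longrightarrow \fg \longrightarrow H^0(X,T_X)
\longrightarrow H^0(Y,T_Y) \longrightarrow 0.
$$
The surjection here is the differential of $\pi_* : A \to \Aut^o(Y)$,
a homomorphism which is defined in view of (i). As group schemes are
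smooth in characteristic $0$, this homomorphism is surjective and its
kernel has neutral component $G$. Therefore
$\pi_*(H) = \pi_*(GH) = \Aut^o(Y)$. The neutral component of
$H \cap \Ker(\pi_*)$ lies in the finite group $G \cap H$, so
$H \cap \Ker(\pi_*)$ is finite.
\end{proof}

\end{document}
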